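\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Nilpotent Cones of Maximal Dimension]{Flat Bilinear Forms and Nilpotent Cones of Maximal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D07; Secondary 32G20, 15A63}

\begin{abstract}
We determine, in every weight, the largest dimension of a nilpotent cone that polarizes a limit mixed Hodge structure with given Hodge--Deligne numbers. This gives the sharp bound for the rank of the local monodromy of a variation of Hodge structure in terms of its Hodge numbers. For example, for Hodge numbers \((a,b,a)\) with \(a\geq 4\) and \(b\geq 4a-3\) the bound is \(b+(a-1)(a-3)\), although a variation can have dimension about \(ab/2\). In weight two we also solve the maximal dimension problem of Fernandez and Cattani for infinitesimal variations at infinity with a prescribed limit.
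\end{abstract}

\maketitle

\section{Introduction}

A polarized variation of Hodge structure over a product of punctured discs has commuting monodromy logarithms \(N_1,\ldots,N_r\). They generate a \emph{nilpotent cone}
\[
\sigma=\{t_1N_1+\cdots+t_rN_r \mid t_j>0\},
\]
and all the elements of \(\sigma\) polarize the same limit mixed Hodge structure \cite{S,CK1,CKS}. The dimension of \(\sigma\) is the rank of the local monodromy group. These cones are also the pieces from which the partial compactifications of Kato and Usui \cite{KU} are built. Two questions about their size arise at once:
\begin{itemize}
\item How large can \(\dim\sigma\) be if the Hodge--Deligne numbers of the limit are given?
\item How large can it be if only the period domain is given?
\end{itemize}

The answers are classical in weight one and for Hodge structures of K3 type. In general \(\dim\sigma\) is at most the maximal dimension of a variation of Hodge structure, which was found by Carlson \cite{C}, Carlson, Kasparian and Toledo \cite{CKT}, and Mayer \cite{M}. Fernandez and Cattani \cite{FC} took up the maximal dimension problem at infinity. They showed that the limit imposes further restrictions, and they listed the dimensions of the cones for the Hodge numbers \((3,3,3)\). Brosnan, Pearlstein and Robles \cite{BPR} developed methods for classifying cones and applied them in weight two, in particular to \((2,m,2)\). The relations between the faces of a cone were studied in \cite{KPR}. To our knowledge neither question has been answered in general, even in weight two. We answer both in all weights.

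Let \(K\) be \(\R\) or \(\C\). The real dimension of the space of Hermitian \(g\times g\) matrices over \(K\) is
\[
s_\R(g)=\tfrac12 g(g+1),\qquad s_\C(g)=g^2 .
\]
Put \(e_K(0)=0\) and \(e_K(g)=s_K(g)-2g+1\) for \(g\geq1\), so that
\[
e_\R(g)=\tfrac12(g-1)(g-2),\qquad e_\C(g)=(g-1)^2\qquad (g\geq 1).
\]
Put \(\nu_K(0,y)=0\), and \(\nu_K(a,y)=a+y+e_K(\min\{a,y\})\) for \(a\geq 1\). For a finitely supported sequence \(m=(m_k)_{k\geq0}\) of non-negative integers let
\begin{equation}\label{mu}
\mu_K(m)=\max_{0\leq y_k\leq m_k}\Big\{s_K(m_1-y_1)+\sum_{k\geq 2}\nu_K(m_k-y_k,\,y_{k-2})\Big\},
\end{equation}
where the \(y_k\) are integers. Finally, for a limit mixed Hodge structure of weight \(w\) with Hodge--Deligne numbers \(i^{p,q}\), and for \(d,k\geq 0\), let
\[
m^d_k=i^{p,q}-i^{p+1,q+1},\qquad\text{where } p-q=d,\quad p+q=w+k .
\]
We set \(m^d_k=0\) if \(w+k+d\) is odd, and we write \(m^d=(m^d_k)_k\).

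\begin{thm}\label{main}
Let \(D\) be a period domain of weight \(w\).
\begin{enumerate}
\item Every nilpotent cone satisfies
\[
\dim\sigma\leq \mu_\R(m^0)+\sum_{d>0}\mu_\C(m^d).
\]
For each set of Hodge--Deligne numbers that occurs in \(D\), some cone attains this bound.
\item The largest dimension \(\mu(D)\) of a nilpotent cone in \(D\) is the value of the quadratic program of Theorem~\ref{domain}. It is attained by a cone whose elements satisfy \(N^3=0\). If \(w=2\) and the Hodge numbers are \((a,b,a)\) with \(a\geq1\), then
\[
\mu(D)=\begin{cases}
b & \text{if } a\leq 2 \text{ or } b\leq 5,\\
\max\{9,\,b+1\} & \text{if } a=3,\ b\geq 6,\\
\lfloor b/2\rfloor^2+(b-2\lfloor b/2\rfloor) & \text{if } a\geq4,\ 6\leq b<2a,\\
\max\{a^2,\,b+(a-1)(a-3)\} & \text{if } a\geq 4,\ b\geq 2a.
\end{cases}
\]
\item Let \(w=2\) and \(a\geq 2\). Fix a limit mixed Hodge structure and put \(f=\lfloor (b-i^{2,2})/2\rfloor\). The largest dimension of an infinitesimal variation at infinity with this limit is
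\[
b+(a-2)f+e_\R(\lfloor b/2\rfloor-f).
\]
\end{enumerate}
\end{thm}

The objects in part (3) were introduced in \cite{FC}. They are the limits of the tangent spaces of degenerating variations, and we recall the definition in Section~\ref{ivi}. Part (3) settles the maximal dimension problem of \cite{FC} for a prescribed limit in weight two. We do not treat that problem in higher weight.

Two earlier techniques enter the proofs. The first is Moore's lemma on regular vectors of flat bilinear forms \cite{Mo}, from the theory of isometric immersions. The second is to estimate an abelian space one block at a time, so that the directions used in one block are not available in the next. Mayer \cite[Section 4]{M} does this for Griffiths' differential system. The new point is an exact estimate for a single block in the presence of the Hodge--Riemann relations (Proposition~\ref{block}).

Section 2 proves this estimate. Section 3 translates nilpotent cones into spaces of Lefschetz operators and constructs the extremal examples. Parts (1) and (2) of the theorem are proved in Section 4, and part (3) in Section 5.

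\section{Flat Bilinear Forms}

Put \(\kappa=\dim_\R K\). Vector spaces are finite dimensional over \(K\), and ``Hermitian'' means symmetric if \(K=\R\). In Sections 2--4, the dimension of a space of operators is its real dimension. We will use the identity
\begin{equation}\label{identity}
s_K(\rho)-(2-\kappa)\rho=e_K(\rho+1)\qquad(\rho\geq 0).
\end{equation}
The function \(e_K\) is non-decreasing and convex, and \(e_K(0)=0\). Hence it is superadditive.

\subsection{Regular Vectors}

Let \(A\subset\Hom_K(X,H)\) be a real subspace. A vector \(x\in X\) is \emph{regular} for \(A\) if \(\dim_\R Ax\) is as large as possible. The regular vectors form an open dense set. We write
\[
A_x=\{S\in A\mid Sx=0\}.
\]

\begin{defi}
Suppose that \(H\) carries a non-degenerate Hermitian or symmetric bilinear form. The space \(A\) is \emph{flat} if
\[
\ip{Su}{Tu'}=\ip{Tu}{Su'}\qquad\text{for all } S,T\in A,\quad u,u'\in X.
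\]
\end{defi}

In the Hermitian case this says that each of the forms \((u,u')\mapsto\ip{Su}{Tu'}\) is Hermitian. The following lemma is due to Moore \cite{Mo}. We include the short proof.

\begin{lem}\label{moore}
Let \(x\) be regular for \(A\), and let \(R=\sum_{S\in A_x}SX\). Then \(R\) is a \(K\)-subspace of \(H\) contained in \(Ax\). If \(A\) is flat, then \(R\) is orthogonal to \(Ax\), and in particular \(R\) is isotropic.
\end{lem}

\begin{proof}
Choose \(T_1,\ldots,T_l\in A\) such that the \(T_jx\) form a real basis of \(Ax\). Let \(S\in A_x\) and suppose that \(Su\notin Ax\). For small real \(t\neq0\), the vectors \(T_j(x+tu)\) and \(S(x+tu)=tSu\) are independent over \(\R\). This contradicts the regularity of \(x\). Thus \(R\subset Ax\). If \(A\) is flat, then \(\ip{Su}{Tx}=\ip{Tu}{Sx}=0\) for \(S\in A_x\) and \(T\in A\).
\end{proof}

\begin{cor}\label{orbit}
Let \(A\) be flat for a Hermitian form, and let \(x\) and \(R\) be as above. Then
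\[
\dim_\R Ax\leq\dim_KH-(2-\kappa)\dim_KR .
\]
If the form is definite, then \(\dim A\leq\dim_KH\).
\end{cor}

\begin{proof}
If \(K=\R\), use \(Ax\subset R^\perp\). If \(K=\C\), the numbers \(\ip{Sx}{Tx}\) are real. So \(Ax\) is isotropic for the real symplectic form \(\operatorname{Im}\ip{\ }{\ }\), and its dimension is at most \(\dim_\C H\). If the form is definite, then \(R=0\), and therefore \(A_x=0\).
\end{proof}

\subsection{Flat Spaces with a Positive Element}

We first need a fact about two families of endomorphisms.

\begin{lem}\label{two}
Let \(Y\) be a positive definite Hermitian space of dimension \(y\). Let \(\cT\neq0\) be a real space of Hermitian endomorphisms of \(Y\), and let \(\cB\) be a real space of endomorphisms that contains the identity. Assume that \(\tau B\) is Hermitian for all \(\tau\in\cT\) and \(B\in\cB\).
\begin{enumerate}
\item If \(\dim\cB\geq2\), then \(y\geq 2\) and \(\dim\cT\leq s_K(y-1)+1\).
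\item If \(K=\C\) and \(\dim\cB\geq 3\), then \(\dim\cT\leq s_\C(y-1)\).
\end{enumerate}
\end{lem}

\begin{proof}
Choose \(v\in Y\) that is regular for \(\cB\) and satisfies \(\ip{\tau_0v}{v}\neq0\) for some \(\tau_0\in\cT\). Put \(U=\cB v\). The hypothesis says that \(\tau B=B^*\tau\). This has two consequences:
\begin{enumerate}
\item[(a)] if \(\tau\in\cT\) and \(\tau v=0\), then \(\tau U=0\);
\item[(b)] \(\ip{\tau v}{u}\) is real for all \(\tau\in\cT\) and \(u\in U\).
\end{enumerate}
Applying (b) to \(\tau_0\) gives \(U\cap Kv=\R v\).

Assume that \(\dim\cB\geq2\). Then \(\dim_\R U\geq 2\). Otherwise, by regularity, \(\cB u=\R u\) for every \(u\), and \(\cB\) would consist of real scalars. It follows that \(U\) spans a \(K\)-subspace of dimension at least two. Hence \(y\geq 2\), and (a) gives
\[
\dim\cT\leq s_K(y-2)+\dim_\R\cT v .
\]
If \(K=\R\), the right hand side is at most \(s_\R(y-2)+y=s_\R(y-1)+1\). If \(K=\C\), then (b) gives \(\dim_\R\cT v\leq 2y-\dim_\R U\), and so
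\[
\dim\cT\leq (y-1)^2+3-\dim_\R U .
\]
This proves (1).

For (2) it is enough to show that \(\dim_\R U\geq3\). This is clear if \(B\mapsto Bv\) is injective. If it is not, then \(U\) contains a complex line by Lemma~\ref{moore}. This line does not contain \(v\), because \(U\cap\C v=\R v\). Hence \(\dim_\R U\geq 3\).
\end{proof}

\begin{prop}\label{block}
Let \(\dim_K X=a\geq1\), and let \(H\) be a Hermitian space of signature \((a,y)\). Let \(A\subset\Hom_K(X,H)\) be a flat space that contains an element \(N\) with \(\ip{Nu}{Nu}>0\) for all \(u\neq0\). Then
\[
\dim A\leq\nu_K(a,y).
\]
\end{prop}

\begin{proof}
Give \(X\) the inner product \(\ip{Nu}{Nu'}\), and let \(N^*\colon H\to X\) be the adjoint of \(N\). Its kernel \((NX)^\perp\) is negative definite. Choose a regular vector \(x\neq0\), let \(R\) be as in Lemma~\ref{moore}, and put \(\rho=\dim_KR\).

Since \(R\) is isotropic, \(\rho\leq y\) and \(N^*\) is injective on \(R\). Put \(Y=N^*R\), and let \(\iota\colon Y\to R\) be the inverse of \(N^*|_R\). Since \(R\) is orthogonal to \(Nx\), the space \(Y\) is orthogonal to \(x\). Thus \(\rho\leq a-1\).

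Suppose that \(S\in A\) and \(SX\subset R\). By flatness \(N^*S\) is Hermitian. Its image lies in \(Y\), so it vanishes on \(Y^\perp\). Therefore \(S=\iota\tau\pi\), where \(\pi\colon X\to Y\) is the orthogonal projection and \(\tau\) is a Hermitian endomorphism of \(Y\). In particular \(Sx=0\). This shows that
\begin{equation}\label{Ax}
A_x=\{S\in A\mid SX\subset R\}=\{\iota\tau\pi\mid\tau\in\cT\}
\end{equation}
for a real space \(\cT\) of Hermitian endomorphisms of \(Y\). By Corollary~\ref{orbit},
\begin{equation}\label{first}
\dim A\leq a+y-(2-\kappa)\rho+\dim\cT .
\end{equation}
Since \(\dim\cT\leq s_K(\rho)\), Equation~\eqref{identity} gives \(\dim A\leq a+y+e_K(\rho+1)\). This proves the proposition if \(\rho<y\), because then \(\rho+1\leq\min\{a,y\}\). It also proves it if \(y=0\), because \(e_K(1)=0\).

It remains to treat the case \(1\leq\rho=y<a\), where we must show that
\[
\dim A\leq a+y+e_K(y).
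\]
For \(S\in A\) define \(B_S\colon X\to Y\) by
\[
\ip{B_Su}{v}=\ip{Su}{\iota v}\qquad(u\in X,\ v\in Y).
\]
Then \(B_N=\pi\), and \(B_S=0\) if and only if \(SX\subset R^\perp\). Flatness, applied to \(S\) and \(\iota\tau\pi\), says that \(\tau B_S\) is a Hermitian endomorphism of \(X\). Its image lies in \(Y\), so it vanishes on \(Y^\perp\). By the definition of \(R\), the images of the \(\tau\in\cT\) span \(Y\). So \(\cT\neq0\), and the elements of \(\cT\) have no common kernel. Hence \(B_S\) vanishes on \(Y^\perp\). We may therefore regard \(\cB=\{B_S\mid S\in A\}\) as a space of endomorphisms of \(Y\), and the pair \(\cT,\cB\) satisfies the hypotheses of Lemma~\ref{two}.

The elements \(S\) with \(B_S=0\) induce a flat space of maps \(X\to R^\perp/R\). The space \(R^\perp/R\) is positive definite of dimension \(a-y\). By Corollary~\ref{orbit} and Equation~\eqref{Ax},
\begin{equation}\label{second}
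\dim A\leq \dim\cB+(a-y)+\dim\cT .
\end{equation}
There are four cases.

If \(\dim\cB=1\), then \eqref{second} gives
\[
\dim A\leq 1+a-y+s_K(y)=a+y+e_K(y).
\]
If \(K=\R\) and \(\dim\cB\geq2\), then \eqref{first} and Lemma~\ref{two}(1) give
\[
\dim A\leq a+s_\R(y-1)+1=a+y+e_\R(y).
\]
If \(K=\C\) and \(\dim\cB=2\), then \(y\geq 2\), and \eqref{second} and Lemma~\ref{two}(1) give
\[
\dim A\leq 3+a-y+(y-1)^2\leq a+y+e_\C(y).
\]
If \(K=\C\) and \(\dim\cB\geq3\), then \eqref{first} and Lemma~\ref{two}(2) give
\[
\dim A\leq a+y+(y-1)^2=a+y+e_\C(y).\qedhere
\]
\end{proof}

\section{Nilpotent Cones and Lefschetz Modules}

\subsection{Nilpotent Orbits}

Let \(D\) be the period domain of Hodge structures of weight \(w\) on \(V_\R\), polarized by \(Q\), with Hodge numbers \(h^p=h^{p,w-p}\). We assume that \(h^p=0\) unless \(0\leq p\leq w\). Let \(\check D\) be the compact dual, and let \(\mathfrak g_\R\) be the Lie algebra of the isometry group of \(Q\).

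Commuting nilpotent elements \(N_1,\ldots,N_r\in\mathfrak g_\R\) and a filtration \(F\in\check D\) define a \emph{nilpotent orbit} if \(N_jF^p\subset F^{p-1}\) and
\[
\exp(z_1N_1+\cdots+z_rN_r)\,F\in D\qquad\text{whenever all }\operatorname{Im}z_j\gg0 .
\]
The open cone \(\sigma\) generated by the \(N_j\) is then called a \emph{nilpotent cone}. Its dimension is that of its real span.

A mixed Hodge structure \((W,F)\) with \(F\in\check D\) is \emph{polarized} by \(N\in\mathfrak g_\R\) if \(NF^p\subset F^{p-1}\), if \(W\) is the weight filtration of \(N\) centered at \(w\), and if
\[
(\sqrt{-1})^{p-q}\,Q(u,N^k\bar u)>0
\]
for every \(k\geq 0\) and every nonzero \(u\in\Gr^W_{w+k}\) of type \((p,q)\) with \(N^{k+1}u=0\). The numbers \(i^{p,q}\) are the Hodge numbers of \(\Gr^W_{p+q}\), and \(h^p=\sum_qi^{p,q}\). We use the following result of Schmid, Cattani and Kaplan \cite{S,CK1,CKS}; see \cite[Theorem 2.3]{CK2}.

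\begin{thm}\label{cks}
Let \(F\in\check D\), and let \(N_1,\ldots,N_r\in\mathfrak g_\R\) be commuting elements with \(N_jF^p\subset F^{p-1}\). They define a nilpotent orbit if and only if \(N_j^{w+1}=0\) for all \(j\) and there is a filtration \(W\) such that \((W,F)\) is a mixed Hodge structure polarized by every \(N\in\sigma\).
\end{thm}

\subsection{Lefschetz Modules}

The next definition is a variant of those in \cite{LL,Ca}.

\begin{defi}
A \emph{Lefschetz module} over \(K\) is a graded space \(M=M_0\oplus\cdots\oplus M_n\) with a non-degenerate Hermitian form \((\ ,\ )\) and a self-adjoint operator \(N\) of degree one, such that:
\begin{enumerate}
\item[(i)] \((M_j,M_l)=0\) unless \(j+l=n\);
\item[(ii)] \(N^k\colon M_j\to M_{n-j}\) is bijective for \(k=n-2j\geq0\);
\item[(iii)] for such \(j\) and \(k\), the form \((-1)^j(u,N^ku)\) is positive definite on \(P_k=M_j\cap\ker N^{k+1}\).
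\end{enumerate}
The numbers \(m_k=\dim_KP_k\) are the \emph{multiplicities} of \(M\). A \emph{Lefschetz space} on \(M\) is a real vector space of commuting self-adjoint \(K\)-linear operators of degree one that contains \(N\).
\end{defi}

We allow \(M_0=0\). In that case, lowering the degrees by one and changing the sign of the form gives a module with \(n-2\) in place of \(n\), and we identify the two.

A primitive vector \(u\in P_k\) generates a \emph{string} \(L_k\) with basis \(u,Nu,\ldots,N^ku\). Choosing orthonormal bases of the \(P_k\), we see that \(M\) is the orthogonal sum \(\bigoplus m_kL_k\). So \(M\) is determined by its multiplicities. The direct sum of Lefschetz spaces on two modules is a Lefschetz space on their orthogonal sum.

Consider a family \((M^d)_{d\geq0}\) of Lefschetz modules, where \(M^0\) is real, the other \(M^d\) are complex, and the strings \(L_k\) of \(M^d\) have \(k\equiv w+d\pmod 2\). We let such a string \emph{occupy} the integers \(p\) with
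\[
\tfrac12(w+d-k)\leq p\leq\tfrac12(w+d+k).
\]
If \(d>0\), it also has a conjugate string, which occupies the integers \(w-p\). We say that the family \emph{fills} \(D\) if every \(p\) is occupied exactly \(h^p\) times, conjugate strings included. The splitting by diagonals used in the next proof also appears in \cite[Section 3.2]{BPR}.

\begin{prop}\label{dictionary}
\begin{enumerate}
\item A nilpotent cone \(\sigma\) determines a family \((M^d)\) that fills \(D\), with multiplicities \(m^d_k\). The span of \(\sigma\) embeds in a product \(\prod_dA^d\), where \(A^d\) is a Lefschetz space on \(M^d\).
\item Conversely, let \((M^d)\) fill \(D\), and let \(A^d\) be a Lefschetz space on \(M^d\). Then there is a nilpotent cone of dimension \(\sum_d\dim A^d\) whose numbers \(m^d_k\) are the multiplicities of the \(M^d\).
\end{enumerate}
\end{prop}

\begin{proof}
1) Fix \(N\in\sigma\). By Theorem~\ref{cks}, the elements of the span of \(\sigma\) are morphisms of \((W,F)\) of type \((-1,-1)\). Morphisms respect Deligne's bigrading, so this span acts faithfully on \(\Gr^W\).

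Let \(M^d\) be the sum of the Hodge components of \(\Gr^W\) of type \((p,q)\) with \(p-q=d\). For \(d=0\) take the real points of this sum. Choose a large \(n\equiv w+d\pmod 2\), and put the component with \(p+q=w+n-2j\) in degree \(j\). Define
\begin{equation}\label{form}
(u,v)=(-1)^j(\sqrt{-1})^d\,Q(u,\bar v)\qquad(u\in M^d_j,\ v\in M^d_{n-j}).
\end{equation}
This form is Hermitian because \(n+d+w\) is even. A real operator of type \((-1,-1)\) on \(\Gr^W\) is determined by its restrictions to the \(M^d\) with \(d\geq0\). It is skew for \(Q\) if and only if these restrictions are self-adjoint. Conditions (ii) and (iii) are the conditions for \(N\) to be a polarization, and the family fills \(D\) because \(h^p=\sum_qi^{p,q}\). Let \(A^d\) be the restriction of the span of \(\sigma\) to \(M^d\).

2) Reverse the construction. Put
\[
V'=(M^0\otimes\C)\oplus\bigoplus_{d>0}\big(M^d\oplus\overline{M^d}\big),
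\]
with its natural real structure, the bigrading described above, and the form defined by \eqref{form}. This is a mixed Hodge structure split over \(\R\), and it is polarized by the sum \(N\) of the given operators. The space \(A=\bigoplus A^d\) acts on it by commuting infinitesimal isometries of type \((-1,-1)\).

Conditions (ii) and (iii) are open, so all elements of a convex neighborhood of \(N\) in \(A\) are polarizations. Choose a basis of \(A\) in this neighborhood. By Theorem~\ref{cks} it defines a nilpotent orbit. The Hodge structures in the orbit have Hodge numbers \(h^p\), so \(V'_\R\) is isometric to \(V_\R\).
\end{proof}

\subsection{Examples of Lefschetz Spaces}

\begin{ex}\label{short}
On \(gL_1\), the self-adjoint operators of degree one correspond to the Hermitian forms on \(M_0\). All their products vanish. So they form a Lefschetz space of dimension \(s_K(g)\).
\end{ex}

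\begin{ex}\label{tensor}
Let \(g\geq1\) and \(k\geq 2\). Let \(\alpha\) and \(\beta\) be the hyperplane classes of the two factors of \(\mathbb P^1\times\mathbb P^{k-1}\). By the Hodge--Riemann relations,
\[
M=K^g\otimes_\R H^{*}(\mathbb P^1\times\mathbb P^{k-1},\R),\qquad N=1\otimes(\alpha+\beta),
\]
is a Lefschetz module. Its Betti numbers show that it is \(gL_k\oplus gL_{k-2}\). The operators \(\tau\otimes\alpha\), with \(\tau\) Hermitian, together with \(1\otimes\beta\), span a Lefschetz space of dimension
\[
s_K(g)+1=2g+e_K(g).
\]
\end{ex}

\begin{lem}\label{sharp}
For \(k\geq2\), the module \(aL_k\oplus yL_{k-2}\) carries a Lefschetz space of dimension at least \(\nu_K(a,y)\).
\end{lem}

\begin{proof}
We may assume that \(a\geq 1\). Put \(g=\min\{a,y\}\), and start with Example~\ref{tensor}, or with the zero module if \(g=0\). Each further string \(L_j\) with \(j\geq1\) adds one dimension, namely its own operator \(N\). This proves the lemma unless \(k=2\) and \(y>a\).

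In that case we have to add \(y-a\) copies of \(L_0\). They form a negative definite subspace \(P'\subset M_1\). When \(n=2\), a self-adjoint operator of degree one is the same thing as a map \(M_0\to M_1\), and commutativity is the same as flatness. Fix a nonzero linear form \(\lambda\) on \(M_0\), and consider the maps \(u\mapsto\lambda(u)v\), where \(v\) runs over the real span of an orthonormal basis of \(P'\). They form a flat space of dimension \(y-a\). Their images are orthogonal to the images of the operators already chosen, so the sum of the two spaces is flat. Its dimension is \(2a+e_K(a)+y-a=\nu_K(a,y)\).
\end{proof}

\section{Dimension Bounds for Nilpotent Cones}

\subsection{Fixed Hodge--Deligne Numbers}

\begin{thm}\label{lefschetz}
The largest dimension of a Lefschetz space on a module with multiplicities \(m\) is \(\mu_K(m)\).
\end{thm}

\begin{proof}
For any choice of the \(y_k\) in \eqref{mu}, the module is the orthogonal sum
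\[
(m_0-y_0)L_0\oplus(m_1-y_1)L_1\oplus\bigoplus_{k\geq2}\big((m_k-y_k)L_k\oplus y_{k-2}L_{k-2}\big).
\]
Example~\ref{short} and Lemma~\ref{sharp} therefore give a Lefschetz space of dimension at least \(\mu_K(m)\).

We prove the upper bound by induction on \(n\). Let \(A\) be a Lefschetz space. If \(n=0\), then \(A=0\). If \(n=1\), then \(\dim A\leq s_K(m_1)\) by Example~\ref{short}. So let \(n\geq2\). We may assume that \(M_0=P_n\neq0\).

Give \(M_1=NM_0\oplus P_{n-2}\) the Hermitian form \(\ip{u}{v}=(u,N^{n-2}v)\). The two summands are orthogonal. The first is positive definite and the second is negative definite. For \(S,T\in A\) and \(u,u'\in M_0\) we have
\[
\ip{Su}{Tu'}=(u,N^{n-2}STu'),
\]
and this is symmetric in \(S\) and \(T\). So the restrictions of the elements of \(A\) to \(M_0\) form a flat space \(\bar A\).

Let \(Y\subset P_{n-2}\) be the \(K\)-span of the projections of the vectors \(Su\), with \(S\in A\) and \(u\in M_0\). Put \(y=\dim_KY\). The elements of \(\bar A\) map \(M_0\) into \(NM_0\oplus Y\), which has signature \((m_n,y)\). By Proposition~\ref{block},
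\begin{equation}\label{top}
\dim\bar A\leq\nu_K(m_n,y).
\end{equation}

Let \(A'\) be the kernel of \(A\to\bar A\). An element of \(A'\) kills \(M_0\) and commutes with \(A\). Hence it kills all the vectors \(Su\) above, and in particular \(NM_0\). So it kills \(Y\). It then kills the sum \(M'\) of the strings generated by \(M_0\) and \(Y\). Being self-adjoint, it preserves the orthogonal complement \(M''\) of \(M'\).

Now \(M''\) is a Lefschetz module whose multiplicities \(m''\) are
\[
m''_n=0,\qquad m''_{n-2}=m_{n-2}-y,\qquad m''_k=m_k\quad(k<n-2).
\]
The space \(A'\) acts faithfully on \(M''\), and together with \(N|_{M''}\) it spans a Lefschetz space. By induction and \eqref{top},
\[
\dim A\leq\nu_K(m_n,y)+\mu_K(m'').
\]
The functions \(s_K\) and \(\nu_K(\,\cdot\,,y')\) are non-decreasing, so the maximum defining \(\mu_K(m'')\) is attained with \(y_{n-2}=0\). The right hand side above is therefore a value of the expression in \eqref{mu} with \(y_n=0\) and \(y_{n-2}=y\). Hence it is at most \(\mu_K(m)\).
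\end{proof}

Theorem~\ref{lefschetz} and Proposition~\ref{dictionary} prove part (1) of Theorem~\ref{main}.

\begin{ex}
For the Hodge numbers \((3,3,3)\) there are six possible limits. The pairs \((i^{2,2},i^{2,1})\) are \((0,0)\), \((0,1)\), \((1,0)\), \((1,1)\), \((2,0)\) and \((3,0)\). The theorem gives the dimensions \(0,1,3,2,3,3\), in agreement with the list of cones in \cite[Section 4]{FC}. For a Hodge--Tate limit of type \((a,b,a)\) it gives \(b+e_\R(\min\{a,b-a\})\).
\end{ex}

\subsection{Fixed Period Domain}

We now vary the limit. It turns out that only the strings \(L_0\), \(L_1\) and \(L_2\) are needed.

\begin{defi}
An \emph{allocation} for \(D\) consists of integers \(x_p\geq 0\) and \(c_p\geq t_p\geq0\), for \(p\in\Z\), such that
\[
x_p=x_{w-1-p},\qquad t_p=t_{w-p},\qquad c_p=c_{w-p},
\]
and
\begin{equation}\label{budget}
x_{p-1}+x_p+t_{p-1}+t_{p+1}+c_p\leq h^p\qquad\text{for all } p .
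\end{equation}
Its \emph{value} is
\begin{equation}\label{value}
\sum_{2p+1\geq w}s_K(x_p)+\sum_{2p\geq w}\nu_K(t_p,c_p-t_p).
\end{equation}
Here \(K=\R\) in the term with \(2p+1=w\) or \(2p=w\), and \(K=\C\) in all other terms. The allocation is \emph{reduced} if for each \(p\) one of the following holds:
\begin{enumerate}
\item[(a)] \(t_p=c_p=0\);
\item[(b)] \(t_p=1\);
\item[(c)] \(t_p=2\), \(c_p\geq4\) and \(2p\neq w\);
\item[(d)] \(t_p=3\), \(c_p\geq6\) and \(2p=w\).
\end{enumerate}
\end{defi}

For a reduced allocation, the terms of the second sum in \eqref{value} are \(c_p\) in cases (a) and (b), and \(c_p+1\) in cases (c) and (d).

\begin{thm}\label{domain}
The largest dimension \(\mu(D)\) of a nilpotent cone in \(D\) is the largest value of a reduced allocation. It is attained by a cone whose elements satisfy \(N^3=0\).
\end{thm}

\begin{proof}
Given an allocation, put \(M^d=x_pL_1\) for \(d=2p+1-w\geq0\), and put \(M^d=t_pL_2\oplus(c_p-t_p)L_0\) for \(d=2p-w\geq 0\). The left hand side of \eqref{budget} counts how often \(p\) is occupied. After adding strings \(L_0\) we obtain a family that fills \(D\). By Example~\ref{short}, Lemma~\ref{sharp} and Proposition~\ref{dictionary}, there is a cone with \(N^3=0\) whose dimension is at least the value of the allocation.

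Conversely, let \(\sigma\) be a nilpotent cone with modules \(M^d\). We first find an allocation of value at least \(\dim\sigma\). It is enough to define the terms with \(2p+1\geq w\) or \(2p\geq w\), since the others follow by symmetry.

Let \(d=2p+1-w\). The two middle components of \(M^d\) have dimension \(\sum_km^d_k\), and we call this number \(x_p\). We have \(\nu_K(a,y)\leq s_K(a+y)\), and \(s_K\) is superadditive. Hence \(\mu_K(m^d)\leq s_K(x_p)\).

Let \(d=2p-w\). Choose \(y_k\) attaining the maximum in \eqref{mu} for \(m^d\). Let \(t_p\) be the sum of the numbers \(m^d_k-y_k\), and let \(c_p-t_p\) be the sum of the numbers \(y_{k-2}\). Both sums are taken over those \(k\geq2\) with \(m^d_k>y_k\). Since \(e_K\) is superadditive and non-decreasing,
\[
\mu_K(m^d)\leq\nu_K(t_p,c_p-t_p).
\]
Moreover \(c_p\) is at most the dimension of the middle component of \(M^d\), and \(t_p\) is at most the dimension of its two neighbors.

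The five terms on the left of \eqref{budget} are now bounded by five different numbers \(i^{p,q}\) with the same \(p\). So we have an allocation. Its value is at least \(\dim\sigma\) by part (1) of Theorem~\ref{main}.

It remains to make the allocation reduced without lowering its value. Fix \(p\) with \(2p\geq w\). Each change below is also made at \(w-p\) if \(2p\neq w\). If \(t_p=0\), then \(c_p=0\) by construction. Otherwise put \(g=\min\{t_p,c_p-t_p\}\), so that the term at \(p\) is \(c_p+e_K(g)\).

If \(e_K(g)=0\), replace \(t_p\) by \(1\), which gives case (b). If \(e_K(g)=1\), replace \(t_p\) by \(g\), which gives case (c) or (d). The value does not change.

If \(e_K(g)>1\), then \(g\geq3\) for \(K=\C\) and \(g\geq4\) for \(K=\R\). Replace \((t_p,c_p)\) by \((1,c_p-2(g-1))\), and add \(g-1\) to each of \(x_{p-1}\) and \(x_p\). This preserves \eqref{budget}, and the second sum in \eqref{value} drops by \(2(g-1)+e_K(g)\). We compare this with the gain in the first sum.

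If \(2p=w\), the first sum grows by at least \((g-1)^2\). This is at least \(2(g-1)+e_\R(g)\), because \(g\geq4\). If \(2p>w\), the terms of \(x_{p-1}\) and \(x_p\) each grow by at least \((g-1)^2\). This includes the case \(2p=w+1\), where the central variable \(x_{p-1}\) increases by \(2(g-1)\) and \(s_\R(2g-2)\geq(g-1)^2\). Finally \(2(g-1)^2\geq2(g-1)+e_\C(g)\), because \(g\geq3\).
\end{proof}

\begin{cor}
The monodromy group of a polarized variation of integral Hodge structure of type \(D\) over \((\Delta^*)^r\times\Delta^l\) has rank at most \(\mu(D)\). For any Hodge numbers, the bound is attained on a suitable polarized lattice.
\end{cor}

\begin{proof}
The local monodromies are quasi-unipotent, and the logarithms of their unipotent parts define a nilpotent orbit \cite{S}. These logarithms are rational, so the rank is the dimension of their cone.

The examples of Section 3 are defined over \(\Q\) if \(K=\R\), and over \(\Q(\sqrt{-1})\) if \(K=\C\). So \(V'\), its form and the space \(A\) in Proposition~\ref{dictionary}(2) are defined over \(\Q\). Choose the generators \(N_j\) rational, and scale them so that the \(\exp N_j\) preserve a lattice. For \(\operatorname{Im}z_j\gg0\) the nilpotent orbit is then a variation of the required kind.
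\end{proof}

\subsection{Weights Two and Three}

\begin{proof}[Proof of part (2) of Theorem~\ref{main}]
Only the formula for the Hodge numbers \((a,b,a)\) remains to be proved. Inequality~\eqref{budget} at \(p=-1\) gives \(t_0=t_2=0\). So a reduced allocation is given by \(x=x_0=x_1\), \(t=t_1\) and \(c=c_1\), with \(x+t\leq a\) and \(2x+c\leq b\). Taking \(c\) as large as possible, we find the values
\[
\begin{array}{lll}
t=0: & x^2, & 0\leq x\leq\min\{a,\lfloor b/2\rfloor\},\\[2pt]
t=1: & b+x(x-2), & 0\leq x\leq\min\{a-1,\lfloor (b-1)/2\rfloor\},\\[2pt]
t=3: & b+1+x(x-2), & 0\leq x\leq\min\{a,\lfloor b/2\rfloor\}-3 .
\end{array}
\]
A value in the third row with \(x\geq1\) is at most the value in the second row at \(x+2\). The second row is convex in \(x\). So the maximum is among the following: the last value of the first row, the two end values of the second row, and \(b+1\) if \(a\geq3\) and \(b\geq6\). Comparing these numbers gives the four cases of the theorem.
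\end{proof}

\begin{rem}
For \(a\geq2\), the largest dimension of a variation of type \((a,b,a)\) is \(a\lfloor b/2\rfloor+(b-2\lfloor b/2\rfloor)\) \cite{C}. For fixed \(a\) and large \(b\), the rank of the local monodromy is therefore at most about \(2/a\) times this dimension. Case (d) of the definition cannot be omitted. It is the only way to reach the value \(b+1\) when \(a=3\) and \(b\geq9\).
\end{rem}

\begin{cor}
For the Hodge numbers \((a,b,b,a)\), with \(l=\min\{a,b\}\),
\[
\mu(D)=\max\big\{\tfrac12b(b+1),\ l^2+\tfrac12(b-l)(b-l+1)\big\}.
\]
\end{cor}

\begin{proof}
The variables are \(x=x_0=x_2\), \(z=x_1\), \(t=t_1=t_2\) and \(c=c_1=c_2\). They satisfy \(x+t\leq a\) and \(x+z+t+c\leq b\). The value is at most \(x^2+s_\R(z)+c+t\). It does not decrease if we add \(t+c\) to \(z\) and set \(t=c=0\). So we have to maximize the convex function \(x^2+s_\R(b-x)\) for \(0\leq x\leq l\).
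\end{proof}

\section{Infinitesimal Variations at Infinity}\label{ivi}

In this section all dimensions are complex. Let \((W,F)\) be the limit mixed Hodge structure of a nilpotent orbit, and let \(I^{p,q}\) be its Deligne bigrading. Put \(J^p=\bigoplus_qI^{p,q}\), and let \(\mathfrak p\) be the space of elements of \(\mathfrak g_\C\) that map each \(J^p\) to \(J^{p-1}\).

\begin{defi}[\cite{FC}]
An \emph{infinitesimal variation at infinity} is a nilpotent orbit together with an abelian complex subspace \(E\subset\mathfrak p\) that contains its cone. Its dimension is \(\dim E\).
\end{defi}

By \cite[Section 3]{FC}, every such \(E\) is a limit of tangent spaces of a degenerating variation with the given nilpotent orbit. Each polarizing element \(N\) spans a nilpotent cone. So part (3) of Theorem~\ref{main} follows from the next result.

\begin{thm}\label{weighttwo}
Let the Hodge numbers be \((a,b,a)\) with \(a\geq2\), and let \(N\) polarize \((W,F)\). Put
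\[
f=\lfloor(b-i^{2,2})/2\rfloor,\qquad g=\lfloor b/2\rfloor-f .
\]
The largest dimension of an abelian subspace of \(\mathfrak p\) containing \(N\) is
\[
b+(a-2)f+e_\R(g).
\]
\end{thm}

\subsection{Isotropic Subspaces}

Put \(X=J^2\) and \(H=J^1\), and let \(\ip{\ }{\ }\) be the restriction of \(Q\) to \(H\). It is symmetric, bilinear and non-degenerate. Restriction identifies \(\mathfrak p\) with \(\Hom(X,H)=X^*\otimes H\), and the abelian subspaces are the flat ones. For \(r\in H\) put \(\lambda_r=\ip{r}{N\,\cdot\,}\in X^*\).

We have \(NX=NI^{2,2}\oplus I^{1,0}\). The first summand is non-degenerate of dimension \(i^{2,2}\). The second is isotropic and orthogonal to the first. So an isotropic subspace of \((NX)^\perp\) has dimension at most \(f\). Equality holds for a maximal isotropic subspace of \((NI^{2,2})^\perp\) that contains \(I^{1,0}\).

For an isotropic subspace \(R\subset H\) put
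\[
R_0=R\cap(NX)^\perp,\qquad \rho_0=\dim R_0\leq f,\qquad\rho_1=\dim R/R_0 .
\]
Let \(I(R)\) be the space of maps \(X\to R\) that commute with \(N\). It is the kernel of
\[
X^*\otimes R\longrightarrow\textstyle\bigwedge^2X^*,\qquad\lambda\otimes r\longmapsto\lambda\wedge\lambda_r .
\]
The map \(r\mapsto\lambda_r\) on \(R\) has kernel \(R_0\). By Cartan's lemma, \(I(R)\) is spanned by \(X^*\otimes R_0\) and the tensors \(\lambda_u\otimes r+\lambda_r\otimes u\) with \(u,r\in R\). Hence
\begin{equation}\label{IR}
\dim I(R)=a\rho_0+s_\R(\rho_1).
\end{equation}

\subsection{Proof of Theorem~\ref{weighttwo}}

Write \(\varphi(i,j)=b+(a-2)i+e_\R(j)\). We have to show that the maximum is \(\varphi(f,g)\).

\subsubsection{Construction}
Choose an isotropic \(R_0\subset(NX)^\perp\) of dimension \(f\), and extend it to a maximal isotropic subspace \(R\) of \(H\). Then \(\rho_0=f\) and \(\rho_1=g\). If \(b\) is odd, choose \(v\in R^\perp\setminus R\) and a nonzero \(\lambda\in X^*\) with \(\lambda\wedge\lambda_v=0\), and put \(T=\lambda\otimes v\). If \(b\) is even, put \(T=0\). The space
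\[
E=I(R)+\C N+\C T
\]
is flat. The space \(I(R)+\C T\) has dimension \(af+s_\R(g)+b-2(f+g)\), and its elements map \(X\) into \(R^\perp\). If \(g=0\), this dimension is already \(\varphi(f,g)\). If \(g\geq1\), then \(N\) does not map \(X\) into \(R^\perp\). So \(N\) adds one dimension, and \(\dim E=\varphi(f,g)\).

\subsubsection{Upper Bound}
We first observe that
\begin{equation}\label{compare}
\varphi(i,j)\leq\varphi(f,g)\qquad\text{if } i\leq f,\quad j\leq a,\quad i+j\leq f+g .
\end{equation}
This is clear if \(j\leq g\). Otherwise it follows from
\[
e_\R(j)-e_\R(g)\leq(j-g)(a-2)\leq(f-i)(a-2).
\]

Let \(E\) be a flat complex space containing \(N\). Choose a regular vector \(x\neq0\), let \(R\) be as in Lemma~\ref{moore}, and put \(\rho=\rho_0+\rho_1\). All the forms \(\lambda_r\) with \(r\in R\) vanish at \(x\), so \(\rho_1\leq a-1\). The space \(E_x\) lies in
\[
I_x=\{S\in I(R)\mid Sx=0\},
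\]
which has dimension \((a-1)\rho_0+s_\R(\rho_1)\). Since \(Ex\subset R^\perp\), we get
\begin{equation}\label{rough}
\dim E\leq b-\rho+\dim I_x=\varphi(\rho_0,\rho_1+1).
\end{equation}
If \(\rho<f+g\), then \eqref{compare} finishes the proof. If \(\rho_1\leq1\), then \eqref{rough} gives \(\dim E\leq\varphi(f,0)\leq\varphi(f,g)\). So assume that \(\rho=f+g=\lfloor b/2\rfloor\) and \(\rho_1\geq2\). By \eqref{compare} it is enough to prove that \(\dim E\leq\varphi(\rho_0,\rho_1)\).

Suppose first that for every \(S\in E\) the map \(R\to X^*\), \(r\mapsto\ip{r}{S\,\cdot\,}\), is a multiple of \(r\mapsto\lambda_r\). Then \(E=\C N\oplus E'\), where the elements of \(E'\) map \(X\) into \(R^\perp\). The space \(R^\perp/R\) is non-degenerate of dimension \(b-2\rho\leq1\). A flat space of maps to a non-degenerate line has dimension at most one. So \eqref{IR} gives
\[
\dim E\leq1+(b-2\rho)+a\rho_0+s_\R(\rho_1)=\varphi(\rho_0,\rho_1).
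\]

Otherwise choose \(S\in E\) such that \(r\mapsto\lambda'_r=\ip{r}{S\,\cdot\,}\) is not a multiple of \(r\mapsto\lambda_r\) on \(R\). Define
\[
\Theta\colon X^*\otimes R\longrightarrow\textstyle\bigwedge^2X^*,\qquad\lambda\otimes r\longmapsto\lambda\wedge\lambda'_r .
\]
By flatness \(\Theta\) vanishes on \(E_x\). We claim that its restriction to \(I_x\) has rank at least \(\rho_1-1\). This lowers the bound \eqref{rough} by \(\rho_1-1=e_\R(\rho_1+1)-e_\R(\rho_1)\), which is what we need.

If \(\lambda'_r\neq0\) for some \(r\in R_0\), apply \(\Theta\) to the tensors \(\lambda\otimes r\) with \(\lambda(x)=0\). They lie in \(I_x\), and their images span a space of dimension at least \(a-2\geq\rho_1-1\).

Assume now that \(\lambda'_r=0\) for all \(r\in R_0\). Both maps then factor through \(R/R_0\), where \(r\mapsto\lambda_r\) is injective. Since the second is not a multiple of the first, there is \(r\in R\) such that \(\lambda_r\) and \(\lambda'_r\) are linearly independent. For \(u\in R\), the tensor \(\lambda_u\otimes r+\lambda_r\otimes u\) lies in \(I_x\), and its image under \(\Theta\) is
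\[
\lambda_u\wedge\lambda'_r+\lambda_r\wedge\lambda'_u .
\]
In \(\bigwedge^2(X^*/\C\lambda_r)\) these images span a space of dimension at least \(\rho_1-2\). For \(u=r\) the image is \(2\lambda_r\wedge\lambda'_r\), which is nonzero and vanishes in that quotient. So the rank is at least \(\rho_1-1\). This proves the claim and the theorem. \qed

\begin{rem}
For \(N=0\), Theorem~\ref{weighttwo} is Carlson's bound \cite{C}. For the Hodge numbers \((3,3,3)\) it gives \(4\) if \(i^{2,2}\leq1\), and \(3\) otherwise. The table in Section 4 of the arXiv version of \cite{FC} lists \(3\) for the two limits with \(i^{2,2}=1\). For one-dimensional cones these two entries should be \(4\): the space \(\Hom(X,R)\oplus\C N\) is abelian for an isotropic line \(R\) orthogonal to \(NX\).
\end{rem}

\begin{rem}
Our extremal examples are local variations over products of punctured discs. We have not determined for which Hodge numbers the rank \(\mu(D)\) is attained by a family of algebraic varieties. The Hodge numbers \((3,b,3)\) with \(b\geq9\), where the maximum \(b+1\) requires case (d), are a natural first case to examine.
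\end{rem}

\end{document}
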